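\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ord}{{\rm ord}}
\newcommand{\Bl}{{\rm Bl}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mO}{\mathcal{O}}

\title{On Kuroda's conjecture for Hilbert's fourteenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we disprove Kuroda's conjecture on the finite generation of the kernels of Roberts type derivations in seven variables, and show that no finite system of polynomial inequalities can replace the conjectured criterion.
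\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the works \cite{Rob90,DF94}, the ring of invariants of an algebraic action of the additive group on $\bC^7$ need not be finitely generated. The example is the kernel of the derivation
$$X_1^{r+1}\partial_{Y_1}+X_2^{r+1}\partial_{Y_2}+X_3^{r+1}\partial_{Y_3}+(X_1X_2X_3)^r\partial_{Y_4},\qquad r\geq 2.$$
One may then ask what happens when the four coefficients are other monomials. Analogues in more variables were given in \cite{KM97}, while in six variables the kernel of a derivation of this shape is always finitely generated by \cite{Kho01}. In seven variables, Kuroda \cite{Kur04} extended Roberts' theorem to all exponents satisfying one inequality, and conjectured that this inequality is the only obstruction to finite generation. To our knowledge the conjecture has remained open, and we answer it here in the negative.

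Let $D$ be the derivation of $\bC[X_1,X_2,X_3,Y_1,\dots,Y_4]$ given by
$$D=\sum_{j=1}^4X^{\delta_j}\partial_{Y_j},\qquad \delta_j=(\delta_j^1,\delta_j^2,\delta_j^3)\in \bZ_{\geq 0}^3 .$$
We say that $D$ is of \emph{Roberts type} if $\delta_i^i>\delta_j^i$ for all $1\leq i\leq 3$ and $1\leq j\leq 4$ with $j\neq i$. In this case, for $\{i,j,k\}=\{1,2,3\}$, we put
$$a_i:=\delta_i^i-\delta_4^i,\qquad b_i:=\min\{\delta_i^i-\delta_j^i,\ \delta_i^i-\delta_k^i\},\qquad \xi_i:=\frac{a_i}{b_i}.$$
Kuroda's theorem \cite[Theorem 1.4]{Kur04} says that $\ker D$ is not finitely generated if $\xi_1+\xi_2+\xi_3\leq 1$. His conjecture \cite[Conjecture 4.8]{Kur04} says that $\ker D$ is finitely generated if $\xi_1+\xi_2+\xi_3>1$. Roberts' derivation has $\xi_i=\frac{1}{r+1}$, and its kernel for $r=1$ is finitely generated by a result of Kurano (see \cite{Kur04}). We consider the following two questions.
\begin{enumerate}
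\item Is $\xi_1+\xi_2+\xi_3=1$ the only wall between finitely and infinitely generated kernels?
\item If not, are there at least only finitely many walls?
\end{enumerate}

The first question is answered by the following result, which is proved in Section \ref{sec: wall}.

\begin{theorem}\label{thm: wall}
Let $D$ be of Roberts type with $\xi_1,\xi_2<1$. If
$$\xi_3\leq 1-\frac{1}{\xi_1+\xi_2},$$
then $\ker D$ is not finitely generated.
\end{theorem}

The inequality forces $\xi_1+\xi_2>1$, so each of these derivations is a counterexample to the conjecture. For instance, the theorem applies to
$$D=X_1^3\partial_{Y_1}+X_2^3\partial_{Y_2}+X_3^4\partial_{Y_3}+X_1X_2X_3^3\partial_{Y_4},\qquad (\xi_1,\xi_2,\xi_3)=\Big(\frac23,\frac23,\frac14\Big).$$
In fact every rational number greater than $1$ is the value of $\xi_1+\xi_2+\xi_3$ for some counterexample, see Corollary \ref{cor: all values}.

For fixed $\xi_1,\xi_2<1$ with $\xi_1+\xi_2\neq 1$, Kuroda's theorem and Theorem \ref{thm: wall} together show that the kernel is infinitely generated for all small $\xi_3$. On the remaining plane there is a different obstruction, which comes from the classification of finite subgroups of $\PGL_2(\bC)$.

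\begin{theorem}\label{thm: plane}
Let $D$ be of Roberts type with $\xi_1+\xi_2=1$ and $\xi_3<1$. Let $b$ be the denominator of $\xi_1$ and $c$ the numerator of $\xi_3$, in lowest terms. If $b\geq 3$, $c\geq 2$ and $\max\{b,c\}\geq 6$, then $\ker D$ is not finitely generated.
\end{theorem}

To answer the second question, we need one more piece of notation. Every rational point $\xi=(\xi_1,\xi_2,\xi_3)$ of $(0,1]^3$ comes from a derivation of Roberts type, namely
\begin{equation}\label{eq: standard}
X_1^{b_1}\partial_{Y_1}+X_2^{b_2}\partial_{Y_2}+X_3^{b_3}\partial_{Y_3}+X_1^{b_1-a_1}X_2^{b_2-a_2}X_3^{b_3-a_3}\partial_{Y_4}.
\end{equation}
By Lemma \ref{lem: criterion}, finite generation in this range depends only on $\xi$. We denote
$$\mF:=\{\xi\in \bQ^3\cap(0,1]^3\mid \textit{$\ker D$ is finitely generated}\}.$$

\begin{theorem}\label{thm: infinite}
For rational $\lambda\geq 1$, put
$$\xi(\lambda):=\Big(\frac1\lambda,\ 1-\frac{1}{\lambda+7/390},\ 1\Big).$$
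Then for every positive integer $n$ we have
$$\xi(n)\in \mF\quad \text{and}\quad \xi\Big(n+\frac{3}{26}\Big)\notin \mF .$$
In particular, $\mF$ is not the set of rational points of a semi-algebraic subset of $\bR^3$.
\end{theorem}

On the positive side, the conjecture is true when every $\xi_i$ is the inverse of an integer (Proposition \ref{prop: positive}). We do not obtain a complete description of $\mF$. Theorem \ref{thm: toric} relates this problem to the finite generation of symbolic Rees algebras of all space monomial curves.

Our approach is to view $\ker D$ as a ring of sections on a weighted blow-up of $\bP^2$ at three points, and then to look for nef divisors which are not semiample. Passing from invariants of unipotent groups to blow-ups is an idea of Nagata and Mukai \cite{Nag59,Muk04}. The argument of Section \ref{sec: wall}, which uses the absence of lattice points next to a vertex of a polygon, is close to those of Roberts \cite{Rob90} and Gonz\'alez--Karu \cite{GK16}. Section \ref{sec: plane} is an orbifold form of Mumford's example of a nef divisor on a ruled surface (see \cite[Example 1.5.2]{Laz04}). The reduction to blow-ups of weighted projective planes in Section \ref{sec: toric} follows the strategy of Castravet--Tevelev \cite{CT15}.

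\section{Preliminaries}

In this section, we describe $\ker D$ by three valuations and give one necessary and one sufficient condition for its finite generation. We work over $\bC$. As $D$ is defined over $\bQ$, the statements on finite generation hold over any field of characteristic zero. Except in Corollary \ref{cor: all values}, $D$ is a derivation of Roberts type with $\xi\in(0,1]^3$. We write $A:=\ker D$.

\subsection{The kernel via valuations}

Put $y_j:=Y_j/X^{\delta_j}$. After inverting the $X_i$ we have $D=\sum_j\partial_{y_j}$, and its kernel becomes $\bC[X_1^{\pm1},X_2^{\pm1},X_3^{\pm1}]\otimes R$, where
$$R:=\bC[s,t,z],\qquad s:=y_2-y_3,\quad t:=y_1-y_3,\quad z:=y_4-y_3 .$$
For a nonzero form $F\in R_d$ of degree $d$, we define
$$v_i(F):=\frac{\ord_{X_i}(F)+d\delta_i^i}{b_i}.$$
The derivation $D$ is homogeneous for the degree in the $Y_j$, and for the $\bZ^3$-grading in which $X^u$ has degree $u$ and $Y_j$ has degree $\delta_j$. Hence $A$ is spanned by those elements $X^uF$, with $u\in\bZ^3$ and $F\in R_d$, which are polynomials. Writing $\alpha_i=(d\delta_i^i-u_i)/b_i$, we get
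\begin{equation}\label{eq: rees}
A\cong\bigoplus_{d\geq0}\ \bigoplus_{\alpha_i\in\frac{1}{b_i}\bZ}\{F\in R_d\mid v_i(F)\geq \alpha_i \text{ for } i=1,2,3\}.
\end{equation}

\begin{lemma}\label{lem: monomial}
The valuation $v_i$ is monomial with weights $(1,\xi_i,0)$ in the following basis of $R_1$:
$$v_1:\ (s,\,z,\,t),\qquad v_2:\ (t,\,z,\,s),\qquad v_3:\ (s-t,\,z-s,\,s).$$
\end{lemma}

\begin{proof}
By definition, $v_i$ is the restriction of the monomial valuation on $\bC[y_1,\dots,y_4]$ in which $y_l$ has weight $(\delta_i^i-\delta_l^i)/b_i$. Write $\{1,2,3\}=\{i,j,k\}$ so that $y_j$ has weight $1$ and $y_k$ has weight at least $1$. The linear forms $y_j-y_k$, $y_4-y_k$, $y_i-y_k$ have weights $1,\xi_i,0$, and their initial forms are linearly independent. Thus $v_i$ is monomial in this basis. Up to signs, the basis in the statement is obtained from it by adding multiples of the first vector to the other two. This does not change the monomial valuation, as the first vector has the largest weight.
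\end{proof}

\begin{lemma}\label{lem: criterion}
The algebra $A$ is finitely generated if and only if there are forms $F_1,\dots,F_r\in R$ with the following property: every nonzero form $F$ is a linear combination of monomials $M$ in $F_1,\dots,F_r$ such that $\deg M=\deg F$ and $v_i(M)\geq v_i(F)$ for $i=1,2,3$. In particular, finite generation depends only on $\xi$.
\end{lemma}

\begin{proof}
Put $F^\sharp:=F\cdot\prod_iX_i^{-\ord_{X_i}(F)}\in A$. This operation is multiplicative, and the elements $F^\sharp$ generate $A$ as a $\bC[X_1,X_2,X_3]$-module. If the property holds, then $A$ is generated by the $X_i$ and the $F_l^\sharp$. Conversely, let $X^{u_l}F_l$ be homogeneous generators of $A$. Writing $F^\sharp$ as a linear combination of monomials in them of the same multidegree, we obtain the property. The last claim follows from Lemma \ref{lem: monomial}.
\end{proof}

\subsection{A weighted blow-up of the plane}

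On $\bP^2$ with coordinates $(s:t:z)$, the valuations $v_1,v_2,v_3$ are centered at
$$p_1=(0:1:0),\qquad p_2=(1:0:0),\qquad p_3=(1:1:1).$$
The linear forms of weight one define the lines
$$\ell_1=\{s=0\},\qquad \ell_2=\{t=0\},\qquad \ell_3=\{s=t\},$$
and $p_i\in\ell_j$ if and only if $i=j$.

Let $\pi:S\to\bP^2$ be the weighted blow-up extracting $v_1,v_2,v_3$, and let $H$ be the pullback of a line. Then $S$ is a normal projective $\bQ$-factorial surface. We denote by $E_i$ the multiple of the $i$-th exceptional curve for which $\pi^*{\rm div}(F)$ is the sum of the strict transform and $\sum v_i(F)E_i$. If $\xi_i=a/b$ in lowest terms, then the exceptional curve has self-intersection $-1/(ab)$, and $E_i$ is $b$ times this curve. So $E_i^2=-1/\xi_i$, and
\begin{equation}\label{eq: intersection}
\Big(dH-\sum\alpha_iE_i\Big)\cdot\Big(d'H-\sum\alpha_i'E_i\Big)=dd'-\sum\frac{\alpha_i\alpha_i'}{\xi_i}.
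\end{equation}
The classes $H,E_1,E_2,E_3$ form a basis of ${\rm Cl}(S)_\bQ=N^1(S)_\bQ$, and the summand of \eqref{eq: rees} of degree $(d,\alpha)$ is $H^0(S,\lfloor dH-\sum\alpha_iE_i\rfloor)$.

We say that a normal projective surface $T$ with function field $\bC(S)$ is a \emph{contraction} of $S$ if every prime divisor on $T$, viewed as a valuation, is a prime divisor on $S$. In this case the map $S\dashrightarrow T$ is a morphism. Indeed, by Zariski's main theorem, a point of indeterminacy would be the center on $S$ of a curve of $T$.

The next lemma is a standard property of Mori dream spaces \cite{HK00}. We include the proof.

\begin{lemma}\label{lem: semiample}
Suppose $A$ is finitely generated. Then every nef $\bQ$-Cartier $\bQ$-divisor on $S$, or on a contraction of $S$, is semiample.
\end{lemma}

\begin{proof}
Pulling back by a birational morphism of normal varieties preserves nefness and global sections, so it suffices to treat $S$. A nonzero element $F$ of degree $(d,\alpha)$ in \eqref{eq: rees} defines the effective $\bQ$-divisor $\pi^*{\rm div}(F)-\sum\alpha_iE_i$. Let $\Delta_1,\dots,\Delta_r$ be the divisors of a set of homogeneous generators. For $x\in S$, let $\sigma_x\subset N^1(S)_\bR$ be the cone spanned by those $\Delta_l$ whose support does not contain $x$.

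A very ample divisor has a section which does not vanish at $x$. Hence it has such a section which is a monomial in the generators, and so its class lies in $\sigma_x$. As $\sigma_x$ is closed, it contains the nef cone. Thus a nef $\bQ$-divisor is $\bQ$-linearly equivalent to a non-negative rational combination of divisors $\Delta_l$ avoiding $x$. This holds for every $x$, so the stable base locus is empty.
\end{proof}

\begin{remark}\label{rk: toric}
The first two valuations are toric. Consider the torus $\{stz\neq0\}$ with characters $s/t$ and $z/t$, and identify a toric valuation with its values on these characters. The lines $\{s=0\}$, $\{z=0\}$, $\{t=0\}$ and the valuations $v_1,v_2$ correspond to
$$(1,0),\qquad (0,1),\qquad (-1,-1),\qquad (1,\xi_1),\qquad (-1,\xi_2-1).$$
The point $p_3$ is the identity $e$ of the torus. So $S$ is a weighted blow-up at $e$ of the toric surface with these five rays, and it is the ordinary blow-up when $\xi_3=1$.
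\end{remark}

\subsection{Surfaces with big anticanonical class}

We will use the following result.

\begin{theorem}{\rm(\cite{TVV11})}\label{thm: TVV}
The Cox ring of a smooth projective rational surface with big anticanonical divisor is finitely generated.
\end{theorem}

\begin{lemma}\label{lem: big}
Let $\tilde S\to\bP^2$ be a birational morphism from a smooth projective surface on which $v_1,v_2,v_3$ are divisors. If $-K_{\tilde S}$ is big, then $A$ is finitely generated.
\end{lemma}

\begin{proof}
By Theorem \ref{thm: TVV}, the Cox ring of $\tilde S$ has finitely many homogeneous generators. Let $F_1,\dots,F_r$ be equations of the pushforwards of their divisors to $\bP^2$. Given a form $F$, the section defining the strict transform of ${\rm div}(F)$ is a linear combination of monomials in the generators of the same class. The sections of this class are the forms $M$ of degree $\deg F$ with $\ord_G(M)\geq\ord_G(F)$ for every exceptional curve $G$. So the condition of Lemma \ref{lem: criterion} holds.
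\end{proof}

\begin{proposition}\label{prop: positive}
Let $n,n_1,n_2,n_3$ be positive integers. We have the following results:
\begin{enumerate}
\item if $\frac1{n_1}+\frac1{n_2}+\frac1{n_3}>1$, then $(\frac1{n_1},\frac1{n_2},\frac1{n_3})\in\mF$,
\item $(\frac1n,\xi_2,1)\in\mF$ for every rational $0<\xi_2\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\xi_i=1/n_i$, then $v_i$ is extracted by $n_i$ blow-ups: first at $p_i$, and then at the successive points over $p_i$ on the strict transform of $\ell_i$.

For (1), let $\tilde S$ be the result of doing this for $i=1,2,3$. The strict transforms $\tilde\ell_i$ satisfy $-K_{\tilde S}\sim\sum\tilde\ell_i$, $\tilde\ell_i^2=1-n_i$, and $\tilde\ell_i\cdot\tilde\ell_j=1$ for $i\neq j$. The divisor $P:=\sum\frac{1}{n_i}\tilde\ell_i$ has intersection $\sum\frac1{n_i}-1>0$ with each of its components, so it is nef and big. Since $P\leq\sum\tilde\ell_i$, the divisor $-K_{\tilde S}$ is big.

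For (2), consider the triangle $B=\ell_1+\ell_2+\{z=t\}$. The point $p_2$ is a vertex of $B$, while $p_1$ and $p_3$ are smooth points of $B$. The valuation $v_2$ is monomial in $t$ and $z-t$, so it is extracted by blowing up nodes of the total transform of $B$ over $p_2$. After that we perform the $n$ blow-ups over $p_1$ and blow up $p_3$. On the resulting surface, $-K_{\tilde S}$ is linearly equivalent to the sum $\tilde B$ of the strict transform of $B$ and all exceptional curves over $p_2$. The line $\ell_2$ contains neither $p_1$ nor $p_3$, so its pullback is a big divisor supported on $\tilde B$. Thus $-K_{\tilde S}$ is big.

In both cases we conclude by Lemma \ref{lem: big}.
\end{proof}

\section{A second wall}\label{sec: wall}

In this section we prove Theorem \ref{thm: wall}. We begin with a statement about plane curves.

\begin{lemma}\label{lem: divisible}
Suppose $\xi_1,\xi_2<1$. Let $\alpha_1,\alpha_2$ be integers with $d:=\alpha_1+\alpha_2>0$, and let $F\in R_d$ satisfy
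$$v_1(F)\geq\alpha_1,\qquad v_2(F)\geq\alpha_2,\qquad v_3(F)\geq\xi_3d .$$
Then $F$ is divisible by $z$.
\end{lemma}

\begin{proof}
A monomial $s^it^jz^k$ of $F$ satisfies $i+\xi_1k\geq\alpha_1$ and $j+\xi_2k\geq\alpha_2$. If $k\leq1$, then $i\geq\alpha_1$ and $j\geq\alpha_2$, because $\xi_1,\xi_2<1$. As $i+j+k=\alpha_1+\alpha_2$, this forces $(i,j,k)=(\alpha_1,\alpha_2,0)$. Thus there is a constant $c$ such that
$$F\equiv c\,s^{\alpha_1}t^{\alpha_2}\pmod{z^2}.$$
Next we expand $F$ in the basis $(s-t,z-s,s)$. By the third inequality, the only monomial not divisible by $s-t$ which can occur is $(z-s)^d$. So $F(s,s,z)=c'(s-z)^d$ for a constant $c'$. Comparing the coefficients of $s^d$ and $s^{d-1}z$ in $F(s,s,z)$, we get $c=c'$ and $dc'=0$. Hence $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: wall}]
Put $\eta:=\xi_1+\xi_2-1$ and $\kappa:=1/\xi_3-1$. The assumption reads $\xi_3\leq\eta/(1+\eta)$. So $\eta>0$, $\xi_3<1$ and $\eta\kappa\geq1$.

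Let $M$ and $N$ be the strict transforms on $S$ of $\{z=0\}$ and $\ell_3$. By Lemma \ref{lem: monomial},
$$M\sim_\bQ H-\xi_1E_1-\xi_2E_2,\qquad N\sim_\bQ H-E_3.$$
By \eqref{eq: intersection}, we have $M^2=-\eta$, $N^2=-\kappa$ and $M\cdot N=1$. Consider
$$L:=(\eta\kappa-1)H+(\kappa+1)M+(\eta+1)N .$$
Then
\begin{align*}
L\cdot M&=(\eta\kappa-1)-\eta(\kappa+1)+(\eta+1)=0,\\
L\cdot N&=(\eta\kappa-1)+(\kappa+1)-\kappa(\eta+1)=0 .
\end{align*}
The coefficients of $L$ are non-negative and $H$ is nef, so $L$ is also non-negative on every other curve. Thus $L$ is nef.

Let $r>0$ be sufficiently divisible, and write $rL\sim dH-\sum\alpha_iE_i$ with $d>0$ and $\alpha_i\in\bZ$. By \eqref{eq: intersection}, the equalities $L\cdot M=L\cdot N=0$ say that $d=\alpha_1+\alpha_2$ and $\alpha_3=\xi_3d$. By Lemma \ref{lem: divisible}, every section of $rL$ vanishes along $M$. So $L$ is not semiample, and $A$ is not finitely generated by Lemma \ref{lem: semiample}.
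\end{proof}

\section{The plane $\xi_1+\xi_2=1$}\label{sec: plane}

Throughout the section, we keep the assumptions of Theorem \ref{thm: plane}. Exchanging the indices $1$ and $2$ if necessary, we may write $\xi_1=a/b$ in lowest terms with $a>b/2$, so that $a\geq 2$. The three integers $a,b,c$ then have the following properties: each is at least $2$, at most one equals $2$, and at least one is greater than $5$. Indeed, $a=2$ forces $b=3$ and hence $c\geq6$.

The rays of $v_1$ and $v_2$ in Remark \ref{rk: toric} are now $\pm(b,a)$, so they give two sections of a ruling. Choose integers $i_0,k_0$ with $bi_0+ak_0=1$, and put
$$u:=(s/t)^{-a}(z/t)^b,\qquad x:=(s/t)^{i_0}(z/t)^{k_0},\qquad \gamma:=\frac{k_0}{b},\qquad\rho:=\frac{1}{\xi_3}>1.$$
The characters $u,x$ form a basis of the character lattice. Near $e$ we have
$$\log x-\gamma\log u=\frac1b\log(s/t),$$
so $x-u^\gamma$ is a local analytic equation of $\ell_3$, and $u-1$ is a transversal coordinate.

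For each $p\in\bP^1$, we define a valuation $w_p$ on $\bC(u,x)$ which extends $\ord_p$ on $\bC(u)$. For $p\neq1$, it is given on polynomials in $x$ by
$$w_p\Big(\sum P_j(u)x^j\Big):=\min_j\{\ord_p(P_j)+jw_p(x)\},$$
where $w_0(x):=k_0/b$, $w_\infty(x):=i_0/a$, and $w_p(x):=0$ for $p\neq0,1,\infty$. For $p=1$, we expand over $\bC((u-1))$ and put
$$w_1\Big(\sum P_j(u)(x-u^\gamma)^j\Big):=\min_j\{\ord_1(P_j)+j\rho\}.$$
Here $u^\gamma$ may be replaced by a Taylor polynomial of degree greater than $\rho$.

Up to scaling, $w_0$, $w_\infty$ and $w_1$ are the valuations of $\{z=0\}$, $\{s=0\}$ and $E_3$. For $w_1$, this is because a monomial valuation with weights $(1,\xi_3)$ depends only on the smooth branch of weight $1$. The other $w_p$ are the valuations of the curves $\{u=p\}$. So every $w_p$ is a divisor on $S$. We call $0,\infty,1$ the \emph{special points}. The numbers $k_0/b$, $i_0/a$ and $\rho$ have denominators exactly $b$, $a$ and $c$.

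Let $W:=\bC(u)\oplus\bC(u)x$. We say that a basis $f_1,f_2$ of $W$ is \emph{orthogonal} if
$$w_p(g_1f_1+g_2f_2)=\min\{w_p(g_1f_1),w_p(g_2f_2)\}$$
for all $p\in\bP^1$ and all $g_1,g_2\in\bC(u)$.

\begin{lemma}\label{lem: no basis}
The space $W$ has no orthogonal basis.
\end{lemma}

\begin{proof}
Given real numbers $\theta_0,\theta_\infty,\theta_1$, we put $\theta_p=0$ at the other points. Let $\mE_\theta$ be the rank two vector bundle on $\bP^1$ whose local sections are the $f\in W$ with $w_p(f)\geq\theta_p$. Changing some $\theta_p$ by an integer twists $\mE_\theta$ by a line bundle.

Suppose $f_1,f_2$ is an orthogonal basis. Then
$$\mE_\theta\cong\mO(e_1)\oplus\mO(e_2),\qquad e_j=\sum_p\lfloor w_p(f_j)-\theta_p\rfloor .$$
At a special point, the values of $w_p$ on $W\setminus\{0\}$ form two distinct classes modulo $\bZ$, so $w_p(f_1)-w_p(f_2)\notin\bZ$. As $\theta_p$ varies, the contribution of $p$ to $e_1-e_2$ therefore takes two consecutive values. There are three special points, so $e_1-e_2$ takes four consecutive values, and we can choose $\theta$ with $|e_1-e_2|\geq2$. Changing $\theta_1$ and then $\theta_\infty$ by integers, we may assume that $\rho-1<\theta_1\leq\rho$ and $\max\{e_1,e_2\}=0$. Then
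\begin{equation}\label{eq: both}
H^0(\mE_\theta)\neq0\quad\text{and}\quad H^1(\mE_\theta)\neq0 .
\end{equation}

We now compute in the basis $1,x$. For $f=P+Qx$, the condition $w_1(f)\geq\theta_1$ says that $P$ and $Q$ are regular at $1$, and that $P+Qu^\gamma$ vanishes there to order at least $m:=\lceil\theta_1\rceil\geq1$. This gives an exact sequence
$$0\to\mE_\theta\to\mO(d_1)\oplus\mO(d_2)\to\bC[u]/(u-1)^m\to0,$$
where
$$d_1=\lfloor-\theta_0\rfloor+\lfloor-\theta_\infty\rfloor,\qquad d_2=\lfloor k_0/b-\theta_0\rfloor+\lfloor i_0/a-\theta_\infty\rfloor .$$
We have $k_0/b+i_0/a=1/(ab)$, and the fractional parts of the two summands are at least $1/b$ and $1/a$. Hence $\lfloor k_0/b\rfloor+\lfloor i_0/a\rfloor=-1$, which implies $|d_1-d_2|\leq1$. As $H^0(\mE_\theta)\neq0$, we get $d_1,d_2\geq-1$, so the middle term has no $H^1$.

The global sections of the middle term have a basis of monomials $u^j$ and $u^jx$. They are sent to the functions $u^j$ and $u^{j+\gamma}$, whose exponents are pairwise distinct since $\gamma\notin\bZ$. In the local coordinate $\log u$, the derivatives of order less than $m$ of these functions form a Vandermonde matrix. So the map on global sections has maximal rank. It is not injective, hence it is surjective, and $H^1(\mE_\theta)=0$. This contradicts \eqref{eq: both}.
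\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: plane}]
By \cite{Fox52}, there is a finite Galois cover $C\to\bP^1$, branched only over $0,\infty,1$, with ramification indices $b,a,c$. Let $G$ be its Galois group. We extend the valuations $w_p$ to $\bC(C)(x)$ by the same formulas. By the choice of the ramification indices, the elements of $W\otimes\bC(C)$ with non-negative valuation form a $G$-equivariant vector bundle $\mE$ on $C$. At a point over a special point, with uniformizer $\tau$, it has a basis
$$1,\qquad \tau^{-k}(x-h(u)),$$
where $h$ is a polynomial and $k$ is prime to the ramification index.

Let $P\to C$ be the associated $\bP^1$-bundle, with function field $\bC(C)(x)$. By the above description, the stabilizer of a point of $C$ acts faithfully on the fiber over it. The fibers of $T:=P/G\to\bP^1$ are the divisors $w_p$. The other prime divisors on $T$ are $v_1$, $v_2$ and the horizontal curves meeting the torus. So $T$ is a contraction of $S$.

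The nef cone of the ruled surface $P$ is spanned by the fiber class and another rational class $L$ (see \cite[Section 1.5.A]{Laz04}). The group $G$ acts trivially on $N^1(P)$, so we may take $L$ to be the pullback of a nef Cartier divisor on $T$. Suppose $A$ is finitely generated. Then this divisor on $T$ is semiample by Lemma \ref{lem: semiample}. We claim that, after possibly enlarging $C$, the bundle $P$ has two disjoint $G$-invariant sections.

We first assume $L^2>0$. Then $P$ has a unique negative curve $\sigma$, which is a section and satisfies $L\cdot\sigma=0$. It is $G$-invariant by uniqueness. Pulling back a general member of a free linear system on $T$, we get a $G$-invariant effective divisor $\Gamma\sim rL$ disjoint from $\sigma$. The complement $P\setminus\sigma$ is a bundle of affine lines over $C$, and $\Gamma$ is finite and flat over $C$. The fiberwise barycenter of $\Gamma$ is a $G$-invariant section disjoint from $\sigma$.

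We next assume $L^2=0$. As $K_{P/C}^2=0$ and $K_{P/C}$ has degree $-2$ on the fibers, $K_{P/C}$ is numerically proportional to $L$. For sufficiently divisible $r$, a general $\Gamma\in|rL|$ is smooth and has degree at least $3$ over $C$. It contains no fiber, since $L\cdot\Gamma=0$. It is \'etale over $C$, since $(K_{P/C}+\Gamma)\cdot\Gamma=0$. We replace $C$ by an \'etale cover which splits $\Gamma$ and is Galois over $\bP^1$. Then $P$ has three disjoint sections, so $P\cong C\times\bP^1$. The second projection is defined by $L$, so $G$ acts diagonally, through a homomorphism $G\to\PGL_2(\bC)$.

The group $G$ is generated by three inertia generators with product $1$, and their images have orders exactly $b,a,c$. The image of $G$ is not $A_4$, $S_4$ or $A_5$, because one of these orders is greater than $5$. It is not a non-cyclic dihedral group either. Otherwise two of the three generators would lie outside a cyclic subgroup of index two, and so would have order $2$. Hence the image is cyclic, and its two fixed points on $\bP^1$ give two disjoint invariant sections. This proves the claim.

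The two sections split $\mE$ as a sum of two $G$-invariant line bundles. By Galois descent, their generic fibers are spanned by elements $f_1,f_2\in W$. These form an orthogonal basis, which contradicts Lemma \ref{lem: no basis}.
\end{proof}

\section{Application of toric blow-ups}\label{sec: toric}

In this section we take $\xi_3=1$ and prove Theorem \ref{thm: infinite}. For rational numbers $\lambda<\mu$, let $Z_{\lambda,\mu}$ be the projective toric surface whose rays are spanned by
$$(1,0),\qquad(\lambda,1),\qquad(-\mu,-1).$$
Every projective toric surface of Picard number one has this form, since one of its three rays can be moved to $(1,0)$. For an integer $n$, the shear $(p,q)\mapsto(p+nq,q)$ induces an isomorphism
\begin{equation}\label{eq: shear}
Z_{\lambda,\mu}\cong Z_{\lambda+n,\mu+n}
\end{equation}
preserving the identity $e$ of the torus.

\begin{theorem}\label{thm: toric}
Let $\lambda<\mu$ be rational numbers, let $n$ be an integer with $\lambda+n>1$, and put
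$$\xi=\Big(\frac{1}{\lambda+n},\ 1-\frac{1}{\mu+n},\ 1\Big).$$
Then $\xi_1+\xi_2+\xi_3>2$, and $\Bl_eZ_{\lambda,\mu}$ is a contraction of $S$. If $\xi\in\mF$, then $\Bl_eZ_{\lambda,\mu}$ is a Mori dream space.
\end{theorem}

\begin{proof}
The inequality follows from $\lambda<\mu$. By Remark \ref{rk: toric}, the rays of $v_1$ and $v_2$ are spanned by $(\lambda+n,1)$ and $(-\mu-n,-1)$, and $v_3$ is the blow-up of $e$. So $T:=\Bl_eZ_{\lambda+n,\mu+n}$ is a contraction of $S$, and $T\cong\Bl_eZ_{\lambda,\mu}$ by \eqref{eq: shear}. The multi-section ring of a basis of ${\rm Pic}(T)$ is the subalgebra of \eqref{eq: rees} formed by the degrees in a subgroup. It is finitely generated if $A$ is, and then $T$ is a Mori dream space by \cite{HK00}.
\end{proof}

\begin{remark}
Let $l_1,l_2,l_3$ be pairwise coprime positive integers. By \cite{Cut91}, the surface $\Bl_e\bP(l_1,l_2,l_3)$ is a Mori dream space if and only if the symbolic Rees algebra of the monomial curve $\tau\mapsto(\tau^{l_1},\tau^{l_2},\tau^{l_3})$ is Noetherian. So every curve for which this fails, such as those of \cite{GNW94}, gives infinitely many counterexamples to Kuroda's conjecture.
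\end{remark}

The surface in the next lemma is the blow-up of $\bP(7,15,26)$. The example and the argument are due to Gonz\'alez and Karu.

\begin{lemma}{\rm(\cite{GK16})}\label{lem: GK}
The surface $\Bl_eZ_{3/26,\,2/15}$ has a nef Cartier divisor which is not semiample.
\end{lemma}

\begin{proof}
Let $\Delta$ be the triangle with vertices $(0,0)$, $(52,26)$, $(45,-30)$, and let $(Z,B)$ be the associated polarized toric surface, with torus coordinates $x,y$. The inner normals of $\Delta$ are $(-8,1)$, $(2,3)$ and $(1,-2)$. The unimodular map $(p,q)\mapsto(q,p+8q)$ sends them to $(1,0)$, $(3,26)$ and $(-2,-15)$. Thus $Z\cong Z_{3/26,\,2/15}$.

We have $B^2=2\,{\rm area}(\Delta)=2730$. The closure of $\{y=1\}$ has $B$-degree $52$, the width of $\Delta$, so it is numerically equivalent to $\frac{52}{2730}B=\frac{2}{105}B$. Let $\Gamma$ be its strict transform on $\Bl_eZ$, and let $E$ be the exceptional curve. Then
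$$L:=B-52E\equiv\frac{105}{2}\Gamma+\frac12E,\qquad L\cdot\Gamma=0,\qquad L\cdot E=52,$$
so $L$ is nef.

A section of $rL$ is a Laurent polynomial $F(x,y)$ supported in $r\Delta$ which vanishes to order at least $m:=52r$ at $(1,1)$. The only lattice points of $r\Delta$ with first coordinate $0$, $1$ or $m$ are $(0,0)$, $(1,0)$ and $(m,m/2)$. Let $c_0$ be the constant term of $F$. The polynomial $F(x,1)$ has degree at most $m$ and vanishes to order at least $m$ at $1$, so it equals $c_0(1-x)^m$. The polynomial $\partial_yF(x,1)$ has degree at most $m$, is divisible by $x^2$, and vanishes to order at least $m-1$ at $1$, so it is zero. Its coefficient of $x^m$ is $mc_0/2$, hence $c_0=0$. Thus the torus fixed point corresponding to the vertex $(0,0)$ is a base point of $|rL|$ for every $r>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: infinite}]
We have $\xi(n)\in\mF$ by Proposition \ref{prop: positive}(2). Since $\frac{3}{26}+\frac{7}{390}=\frac{2}{15}$, the point $\xi(n+\frac3{26})$ is the one in Theorem \ref{thm: toric} for $(\lambda,\mu)=(\frac3{26},\frac2{15})$. It does not lie in $\mF$ by Lemmas \ref{lem: semiample} and \ref{lem: GK}.

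Suppose $\mF=\bQ^3\cap U$ for a semi-algebraic set $U\subset\bR^3$. Then $\{\lambda\in\bR_{\geq1}\mid\xi(\lambda)\in U\}$ is semi-algebraic, so it is a finite union of points and intervals. However, it contains every positive integer $n$ and no number $n+\frac3{26}$, a contradiction.
\end{proof}

Finally, we note that no value of $\xi_1+\xi_2+\xi_3$ forces finite generation.

\begin{corollary}\label{cor: all values}
For every rational number $q>1$, there is a derivation of Roberts type with $\xi_1+\xi_2+\xi_3=q$ whose kernel is not finitely generated.
\end{corollary}

\begin{proof}
If $q<5/2$, choose a rational number $\eta$ slightly smaller than $\min\{q-1,1\}$, and put $\xi_1=\xi_2=(1+\eta)/2$ and $\xi_3=q-1-\eta$. Then $0<\xi_3\leq\eta/(1+\eta)$, and Theorem \ref{thm: wall} applies.

If $q\geq5/2$, we start from $\xi(\frac{29}{26})=(\frac{26}{29},\frac2{17},1)\notin\mF$. Write $q-\frac{26}{29}-\frac2{17}=1+\frac{k}{b_3}$ with positive integers $k,b_3$, and take a derivation \eqref{eq: standard} for this point with $a_3=b_3$. Multiply its first three coefficients by $X_3^k$. The new derivation is of Roberts type, has the same $\xi_1,\xi_2$ and $b_i$, and has $\xi_3=1+k/b_3$. Its valuation $v_3$ is monomial with weights $(1,1,0)$ in the basis $(y_1-y_4,y_2-y_4,y_3-y_4)$, so it is still the multiplicity at $p_3$. The formula \eqref{eq: rees} did not use the assumption $\xi_3\leq1$, so the two kernels are isomorphic.
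\end{proof}

\end{document}
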